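# Nonlocality and weights of the $n$-photon components spontaneously emitted by a Hydrogen atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-distance behavior of the energy density of every $n$-photon component of the light emitted by a Hydrogen atom. We use the complete minimal coupling Hamiltonian, without a two-level, rotating wave or perturbative approximation. At almost every time, each component has a nonzero $1/r^6$ tail in all directions, and its coefficient is given exactly by the displacement of the electron. The same angular law holds in the single-photon model of Federico and Jauslin, where it corrects the known formula. We also bound the weights of the components, which those authors left as an open question. In a logarithmic time average, the weights are at least geometric in $n$, and this order is exact for a smoothed preparation. For the two-level atom we obtain explicit upper and lower bounds of Poisson type.

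## I. Introduction

Spontaneous emission is usually described by the Weisskopf-Wigner theory [1], in which an excited atom creates exactly one photon. Such a photon cannot be strictly localized [2,3], and its energy density vanishes in no finite volume [4]. Federico and Jauslin [5] quantified this for the Lyman-$\alpha$ transition. They kept two atomic levels, dropped the $A^2$ term, projected on the single-photon subspace and assumed exponential decay, and found a tail proportional to $1/r^6$. They concluded that the real emission must contain multiphoton components, and asked for their weights. Two questions therefore remain: (i) What is the tail of each $n$-photon component when none of these approximations is made? (ii) How large are these components?

We treat both in the standard model of nonrelativistic quantum electrodynamics, for any nonzero charge. The first has an exact answer, because a distant detector is sensitive only to the time integral of the electron velocity. For the second, we estimate the state at imaginary times and return to real times by analyticity.

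Several earlier works are close to question (i). Debierre and Durt [6] and Debierre, Stout and Durt [7] studied the single-photon electric field of a two-level atom. In the dipole and Weisskopf-Wigner approximations, they found an instantaneous dipolar term of order $1/r^3$. The electric part of our tail is its nonperturbative counterpart. The role of the nonresonant terms in restoring causality was shown in [8]. Bounds on the fidelity of a causal source with a single photon were obtained in [9], and the subject is reviewed in [10].

Concerning question (ii), path integrals have been used to bound the boson number distribution in the ground states of the Nelson and spin-boson models [11,12]. Upper bounds on the photon number are also known for ground states with minimal coupling [13], and for the weakly coupled spin-boson dynamics [14]. We are not aware of earlier nonperturbative lower bounds on the individual weights during an emission. The idea of exploiting the analyticity in time that follows from positivity of the energy is taken from Hegerfeldt [15] and Białynicki-Birula [3].

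The article is organized as follows. Section II defines the model, and Section III expresses the emitted field as an integral over the electron velocity. Section IV contains the main result, the tail law (11), and the proof that no tail vanishes. The corrected single-photon formula is (14). Section V gives the bounds (17)–(20) on the weights. The longer estimates are in the Appendices.

## II. Pauli-Fierz model

We set $\hbar=c=\varepsilon_0=m=1$. The electron has charge $q\neq0$, and $\alpha=q^2/4\pi=1/r_{\rm B}$. The Hilbert space is the tensor product of $L^2(\mathbb R^3)$ with the Fock space over the space $\mathfrak h$ of transverse square-integrable vector functions of $k$. We write $|\varnothing\rangle$ for the vacuum, $\Pi_n$ for the projector on $n$ photons, and $H_{\rm em}$ for the free field energy. In the Coulomb gauge the Hamiltonian is [16]

$$
H=\tfrac12v^2+V(x)+H_{\rm em},\qquad v=p-qA(x), \tag{1}
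$$

$$
A_j(x)=a(G_j(x))+a^\dagger(G_j(x)),\qquad
G_j(x;k)=\frac{\hat\varphi(k)\,e^{-ik\cdot x}}{(2\pi)^{3/2}\sqrt{2|k|}}\,P(k)e_j . \tag{2}
$$

Here $P(k)$ is the transverse projector and $\hat\varphi(k)=\int d^3x\,e^{-ik\cdot x}\varphi(x)$. The charge profile $\varphi$ is smooth, radial, nonnegative and compactly supported, with integral one. We assume $\|\partial^\beta\varphi\|_\infty\le C^{|\beta|+1}(|\beta|!)^{s_0}$ for some $s_0>1$. The usual bump function satisfies this condition, which is needed only for (19).

The potential is $V=V_0-\alpha\,\varphi*|x|^{-1}$. It is Coulombic outside the support of $\varphi$, and the constant $V_0$ is chosen so that $V\geq0$. Then $H\ge0$, and $H$ is self-adjoint on the domain of $p^2+H_{\rm em}$ for every $q$ [17].

As in [5], the field is initially empty:

$$
\Psi_0=u\otimes|\varnothing\rangle,\qquad \Psi_t=U_t\Psi_0,\qquad U_t=e^{-itH}. \tag{3}
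$$

The function $u$ is any normalized finite combination of bound states of $p^2/2+V$, for instance a $2p$ state. Appendix A shows that $\Psi_0$ and $x_j\Psi_0$ lie in the domain of every power of $H$. With $\langle x\rangle=(1+x^2)^{1/2}$, it also shows that for all $N$ and $T$

$$
\sup_{|s|\le T}\Big(\|\langle x\rangle^N\Psi_s\|+\|\langle x\rangle^Nv\Psi_s\|\Big)<\infty . \tag{4}
$$

Squared norms of vector quantities are summed over the Cartesian components. The letters $C,c$ denote positive constants that are independent of $n$ and $r$.

## III. Emitted field in terms of integrals

Let $f$, $|k|f$ and $|k|^{-1/2}f$ belong to $\mathfrak h$. Since $G(x)$ is divergence free in $x$,

$$
[a(f),H]=a(|k|f)-q\,\langle f,G(x)\rangle\cdot v ,
$$

and every operator on the right is $H$-bounded. We differentiate $U_{t-s}\,a(e^{i|k|(t-s)}f)\Psi_s$ in $s$, weakly on the domain of $H^2$, and use that $\Psi_0$ has no photons. This gives the standard pull-through identity

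$$
a(f)\Psi_t=iq\int_0^tds\;U_{t-s}\,\langle f,e^{-i|k|(t-s)}G(x)\rangle\cdot v\,\Psi_s . \tag{5}
$$

Let $F$ stand for the transverse electric field $E$ or the magnetic field $B$, and let $F^{(+)}(y)$ be its annihilation part at the detector position $y$. We apply (5) to the field averaged with a smooth function around $y$, and shrink that function to a point. Because $\hat\varphi$ decreases rapidly, the limit exists in norm:

$$
F^{(+)}(y)\Psi_t=q\int_0^tds\;U_{t-s}\,\mathcal K_F(y-x,t-s)\,v\,\Psi_s . \tag{6}
$$

The kernels are bounded matrices. They act on a vector $w$ by

$$
\begin{aligned}
\mathcal K_E(z,s)w&=-\frac12\int\frac{d^3k}{(2\pi)^3}\,\hat\varphi(k)\,e^{ik\cdot z-i|k|s}\,P(k)w,\\
\mathcal K_B(z,s)w&=-\frac12\int\frac{d^3k}{(2\pi)^3}\,\hat\varphi(k)\,e^{ik\cdot z-i|k|s}\,\frac{k}{|k|}\times w .
\end{aligned}
$$

They can be evaluated far outside the light cone. First, $\mathcal K_Bw=i\nabla(\varphi*\Delta_+)\times w$, where the massless two-point function equals $\Delta_+=[4\pi^2(z^2-s^2)]^{-1}$ for $|z|>|s|$. Second, $\mathcal K_E(z,0)=-\frac12\nabla\nabla(4\pi|z|)^{-1}$ outside the support of $\varphi$. Third, $\partial_s\mathcal K_E=\nabla\times\mathcal K_B=O(|z|^{-4})$.

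Writing $\hat z=z/|z|$, we thus have $\mathcal K_F(z,s)=|z|^{-3}\mathcal K^\infty_F(\hat z)+O(|z|^{-4})$, uniformly for bounded $s$, with

$$
\mathcal K_E^\infty(\hat z)w=-\frac{3\hat z(\hat z\cdot w)-w}{8\pi},\qquad
\mathcal K_B^\infty(\hat z)w=-\frac{i\,\hat z\times w}{2\pi^2}. \tag{7}
$$

Now put $y=r\hat y$. For large $r$ and every electron position $x$,

$$
|\mathcal K_F(y-x,s)-r^{-3}\mathcal K_F^\infty(\hat y)|\le C\langle x\rangle^4r^{-4}.
$$

For $|x|\le r/2$ this follows from the expansion above. For $|x|>r/2$ it follows from the boundedness of the kernel. Together with (4) and (6), it yields

$$
\big\|F^{(+)}(y)\Psi_t-q\,r^{-3}\,\mathcal K^\infty_F(\hat y)D(t)\big\|\le Cr^{-4}, \tag{8}
$$

where

$$
D(t)=\int_0^tds\,U_{t-s}\,v\Psi_s=(xU_t-U_tx)\Psi_0 . \tag{9}
$$

The second equality uses $i[H,x]=v$. In the Heisenberg picture $D(t)=U_t[x(t)-x(0)]\Psi_0$, so that $\|D(t)\|^2$ is the mean squared displacement of the electron.

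## IV. Energy density of the $n$-photon components

We use the observable of [3–5], $\hat{\mathcal E}_{\rm em}(y)=\frac12:\!E^2(y)+B^2(y)\!:$. Only its number-conserving part contributes in the component $\Pi_n\Psi_t$:

$$
\mathcal E_n(y,t)=\langle\Pi_n\Psi_t,\hat{\mathcal E}_{\rm em}(y)\Pi_n\Psi_t\rangle=\sum_{F=E,B}\|\Pi_{n-1}F^{(+)}(y)\Psi_t\|^2 . \tag{10}
$$

Set $D_n=\Pi_nD(t)$. Inserting (7) and (8) gives our main result. *For every charge, every time and every $n\ge1$,*

$$
\boxed{\;\mathcal E_n(r\hat y,t)=\frac{\alpha}{r^6}\left[\frac{\|D_{n-1}\|^2+3\|\hat y\cdot D_{n-1}\|^2}{16\pi}+\frac{\|D_{n-1}\|^2-\|\hat y\cdot D_{n-1}\|^2}{\pi^3}\right]+R_n\;} \tag{11}
$$

*with $\sum_n|R_n|\le Cr^{-7}$ for large $r$, uniformly in $\hat y$ and on bounded time intervals.*

The bound on the sum follows from (8) and the Cauchy-Schwarz inequality in $n$. The first fraction is electric and the second is magnetic. The bracket lies between

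$$
\Big(\frac1{16\pi}+\frac1{\pi^3}\Big)\|D_{n-1}\|^2\quad\text{and}\quad\frac1{4\pi}\|D_{n-1}\|^2 . \tag{12}
$$

Hence a nonzero tail has no dark direction. Its variation over the sphere is at most a factor $4\pi^2/(\pi^2+16)\approx1.53$, whatever the initial state, the coupling and $n$.

We next show that the exponent $6$ is attained in every sector. *For all $t$ outside a set of Lebesgue measure zero, $D_n\ne0$ for every $n\ge0$.*

Suppose that $D_n$ vanishes on a set of times of positive measure. Fix a real unit vector $\epsilon$, and let $\Phi=\Pi_n\Phi$ be in the domain of $|x|$. The function

$$
z\mapsto\langle\epsilon\cdot x\,\Phi,e^{-izH}\Psi_0\rangle-\langle\Phi,e^{-izH}\epsilon\cdot x\,\Psi_0\rangle
$$

is bounded and analytic for $\operatorname{Im}z<0$, and continuous up to the real axis. By boundary uniqueness [18] it vanishes identically. Its derivatives at $z=0$ then give, for all $l\geq1$,

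$$
0=\Pi_n[\epsilon\cdot x,H^l]\Psi_0=i\sum_{j=0}^{l-1}\Pi_nH^j(\epsilon\cdot v)H^{l-1-j}\Psi_0 . \tag{13}
$$

Choose $l$ such that $n=2l-1$ or $n=2l-2$. The products in (13) create at most $2l-1$ photons. To reach $n$ photons, each $H$ must act through $\frac12q^2A^{(-)}\cdot A^{(-)}$ or $-qA^{(-)}\cdot p$, and $v$ through $-qA^{(-)}$ or $p$. Here $A^{(-)}$ is the creation part of $A$.

The resulting wave function is continuous in the nonzero photon momenta. We evaluate it with all polarizations equal to $\epsilon$ and all momenta equal to one $k\perp\epsilon$ with $\hat\varphi(k)\neq0$. Up to a factor $\sqrt{n!}$, this replaces $qA^{(-)}(x)$ by $\epsilon\,b(x)$, where $b$ is a nonzero multiple of $e^{-ik\cdot x}$. Since $b$ commutes with $\epsilon\cdot p$, the sum in (13) becomes

$$
-l\,b\,(b^2/2)^{l-1}u\quad(n=2l-1),\qquad l(2l-1)(b^2/2)^{l-1}\,\epsilon\cdot p\,u\quad(n=2l-2).
$$

Neither expression vanishes, which contradicts (13). A countable union over $n$ completes the proof.

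We can now compare with the single-photon model of [5]. Let $c_0(t)$ be the exact amplitude of the excited state in that model, with the ground state energy set to zero. Appendix B shows that

$$
\langle\hat{\mathcal E}_{\rm em}\rangle=\frac{2^9\alpha^3}{3^8\,r^6}\left|\int_0^tds\,c_0(s)\right|^2\left[\frac{1+3\xi}{16\pi}+\frac{1-\xi}{\pi^3}\right]+O(r^{-7}). \tag{14}
$$

Here $\vartheta$ is the polar angle, $\xi=\cos^2\vartheta$ for the magnetic quantum number $m_e=0$, and $\xi=\frac12\sin^2\vartheta$ for $m_e=\pm1$. This has the form (11). It confirms the exponent of [5], but it changes the coefficient in two ways:

- The electric term is missing in [5]. For $m_e=0$ the tail is largest on the axis, where the formula of [5] vanishes.
- For an exponentially decaying $c_0$, the time factor in (14) is bounded, whereas that of [5] grows as $t^2$.

The projection made in [5] also discards most of the one-photon tail. To lowest order in the coupling to the field, an eigenstate $u$ gives

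$$
\|D_0\|^2=4\sum_f|\langle f|x|u\rangle|^2\sin^2[(E_f-E_u)t/2],
$$

where the sum includes the continuum. For the Coulomb $2p$ state, $\langle x^2\rangle=30r_{\rm B}^2$, of which $9r_{\rm B}^2$ belongs to the degenerate $2s$ level. The time average is thus $42r_{\rm B}^2$. The ground state contributes only $2^{16}3^{-10}r_{\rm B}^2\approx1.1r_{\rm B}^2$.

These tails do not describe a superluminal signal, because $\Pi_n$ is not a local operation. The full energy density also contains the longitudinal field and the interferences between $n$ and $n+2$ photons.

## V. Weights of the $n$-photon components

The weights are $P_n(t)=\|\Pi_n\Psi_t\|^2$. By Section IV, all the $P_n(t)$ with $n\geq1$ are positive at almost every time. Since zeros at particular times are not excluded, we measure their size by the logarithmic average

$$
\mathcal M_\tau[P]=\exp\int_{\mathbb R}d\mu_\tau(t)\,\ln P(t),\qquad d\mu_\tau=\frac{\tau\,dt}{\pi(t^2+\tau^2)},\qquad\tau>0 . \tag{15}
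$$

Let $\Phi(z)$ be vector valued, bounded and analytic in the lower half-plane, and continuous up to the real axis. The Poisson-Jensen inequality [18], applied to $\langle\Phi(-i\tau),\Phi(z)\rangle$, gives

$$
\mathcal M_\tau\big[\|\Phi\|^2\big]\ge\|\Phi(-i\tau)\|^2 . \tag{16}
$$

Moreover, the left side is positive unless $\Phi\equiv0$ [18]. We take $\Phi(z)=\Pi_ne^{-izH}\Psi_0$. Appendix C provides a $\tau_0>0$ such that $\|\Pi_ne^{-\tau_0H}\Psi_0\|\ge c^n$ for all large $n$. The finitely many other $n$ are covered by $\Phi\not\equiv0$. Other values of $\tau$ are covered by $\ln P_n\le0$ and $\mu_\tau\le\max(\tau/\tau_0,\tau_0/\tau)\,\mu_{\tau_0}$.

We conclude that *for every $\tau>0$ there is $c\in(0,1)$ such that*

$$
\mathcal M_\tau[P_n]\ge c^n\qquad\text{for all }n\ge1 . \tag{17}
$$

By Markov's inequality, for each $n$ and $\eta>0$ we have $P_n(t)\ge c^{n/\eta}$ outside a set of times of $\mu_\tau$-measure at most $\eta$. By Fatou's lemma, $\limsup_nP_n(t)^{1/n}>0$ for almost every $t$. In particular, no Poisson distribution bounds the weights from above.

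The geometric order is exact for a smoothed preparation. Averaging the preparation time with $\mu_\delta$ replaces $\Psi_0$ by $e^{-\delta H}\Psi_0$. Let $P_n^\delta(t)$ be the weights obtained from this state after normalization. *For $0<\delta<\tau_0$ and $\tau>0$ there are $0<c_1\le c_2<1$ and $C$ such that*

$$
c_1^n\le\mathcal M_\tau[P_n^\delta]\le Cc_2^n\qquad\text{for all }n\ge1 . \tag{18}
$$

The lower bound follows as before, with $\tau_0-\delta$ in place of $\tau_0$. The upper bound is proved in Appendix C. For the sudden preparation (3), that Appendix gives an exponent $\beta>0$ such that, at every time,

$$
P_n(t)\le C_t\,e^{-n^\beta}. \tag{19}
$$

Finally, consider the two-level Hamiltonian of [5] with $m_e=0$, *without* the single-photon projection. The diagonal matrix elements of $p\cdot A$ vanish because the atomic wave functions are real. After a choice of phases and the removal of uncoupled modes, it reads

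$$
H_2=\omega_{\rm a}|e\rangle\langle e|+H_{\rm em}+\sigma_1\big(a(\rho)+a^\dagger(\rho)\big),\qquad
\rho(k)=\sqrt{\frac{2\alpha^3}{\pi}}\Big(\frac23\Big)^{9/2}\frac{\sqrt k}{(1+k^2/K^2)^2}.
$$

Here $\omega_{\rm a}$ is the Bohr frequency, $\sigma_1=|g\rangle\langle e|+|e\rangle\langle g|$ and $K=3/(2r_{\rm B})$. The function $\rho\in L^2(0,\infty)$ is the coupling of [5,19] for the symmetric combination of the two helicities.

Put $\rho_\tau(k)=\rho(k)(1-e^{-\tau k})/k$ and $E_\rho=\int_0^\infty dk\,\rho^2/k$. Appendix D shows that *for the initial state $|e;\varnothing\rangle$, every $n$ and every $\tau>0$,*

$$
e^{-2\tau(\omega_{\rm a}+E_\rho)}\frac{\|\rho_\tau\|^{2n}}{n!}\le\mathcal M_\tau[P_n]\le\frac{(\tau\|\rho\|)^{2n}}{n!}. \tag{20}
$$

At fixed $n$, the ratio of the two bounds tends to one as $\tau\to0$. Comparison with (17) shows that the two-level model underestimates the high multiphoton weights by a factorial factor.

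## VI. Conclusion and outlook

The $1/r^6$ tail found in [5] for a projected single photon is present in every photon number sector of the exact state. Its coefficient is given by (11) at any coupling. The weights of the sectors are at least geometric in $n$, in the sense of (17), while they are of Poisson type for the two-level atom.

These results concern a spinless electron with a fixed charge profile, and photons defined in the Coulomb gauge. The constants in (17)–(19) depend on the charge and on the profile, and we have not evaluated them. For the sudden preparation, a gap remains between (17) and (19). It would also be useful to obtain bounds that are uniform as $t\to\infty$, and to include the driving pulse of an on-demand source.

## Appendix A: Moments of the energy and of the position

*Bound states.* A bound state $u$ decays exponentially and satisfies $\Delta u=2(V-E_u)u$. Let $a_N=\max_{|\beta|=N}\|\partial^\beta u\|$. Leibniz's rule gives

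$$
a_{N+2}\le\sum_{j=0}^N\binom Nj C^{j+1}(j!)^{s_0}a_{N-j},
$$

so that by induction $a_N\le C_1^{N+1}(N!)^{s_0}$ for $C_1$ large. Together with the exponential decay, this also shows that $u$ is a Schwartz function. Both properties extend to finite combinations.

Outside the support of $\varphi$, the radial functions are decaying Whittaker functions. Keeping the highest energy that occurs in $u$, we get

$$
u(r\hat x)=r^{\alpha/\kappa-1}e^{-\kappa r}[S(\hat x)+o(1)],
$$

where $\kappa>0$ and $S\ne0$ is a finite combination of spherical harmonics. After changing the global phase of $u$, there are therefore a unit vector $\nu$ and $\theta>0$ such that, for large $L$,

$$
\operatorname{Re}u(x)\ge e^{-CL}\qquad\text{if }|x-L\nu|\le\theta L . \tag{A1}
$$

*Energy.* Expand $H^l\Psi_0$ and commute all the factors $p$ and $H_{\rm em}$ to the right. This produces at most $(Cl)^{2l}$ terms. In each term, at most $2l$ creation or annihilation operators and at most $l$ factors $\partial^\gamma V$ act on some $\partial^\beta u\otimes|\varnothing\rangle$. The total number of derivatives and of powers of $k$ is at most $2l$.

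Each field operator contributes at most $\sqrt{2l}$ times the norm of its mode function, and $\||k|^NG_j(x)\|\le C^{N+1}(N!)^{s_0}$. Since $\prod_iN_i!\le(\sum_iN_i)!$, there is $C_0\ge1$ such that

$$
\|H^l\Psi_0\|\le l^{C_0l}\qquad(l\ge2). \tag{A2}
$$

The same expansion shows that $\langle x\rangle^NH^l\Psi_0$ and $H^lx_j\Psi_0$ have finite norm.

*Position.* Let $w=\langle x\rangle/(1+\eta\langle x\rangle)$ with $0<\eta\le1$. Then $w\ge1/2$, and $\nabla w$ and $\Delta w$ are bounded uniformly in $\eta$. For $g=w^N$ and $\Phi$ in the domain of $H$,

$$
\tfrac12\|vg\Phi\|^2\le\langle g\Phi,Hg\Phi\rangle=\operatorname{Re}\langle g\Phi,gH\Phi\rangle+\tfrac12\||\nabla g|\Phi\|^2 .
$$

Hence

$$
\|w^Nv\Phi\|\le C_N\big(\|w^N\Phi\|+\|w^NH\Phi\|\big). \tag{A3}
$$

We combine this with $[H,g]=-i\nabla g\cdot v-\frac12\Delta g$ and Duhamel's formula. For $|t|\le T$,

$$
\|w^NH^l\Psi_t\|\le\|\langle x\rangle^NH^l\Psi_0\|+C_N\int_{-T}^Tds\,\big(\|w^{N-1}H^l\Psi_s\|+\|w^{N-1}H^{l+1}\Psi_s\|\big).
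$$

The norms with $N=0$ are conserved. Induction on $N$, for all $l$ at once, bounds the left side uniformly in $\eta$. Using (A3) and letting $\eta\to0$ proves (4).

## Appendix B: Radial integrals of the single-photon model

In the model of [5], the exact photon amplitude is $d_k=-i\rho(k)\int_0^tds\,e^{-ik(t-s)}c_0(s)$. The function $h(k)=d_k/\sqrt k$ is smooth on $[0,\infty)$, and it is $O(k^{-4})$ together with all its derivatives. In terms of vector spherical harmonics, the energy density is ([5], Sec. IV)

$$
\langle\hat{\mathcal E}_{\rm em}\rangle=\sum_{\lambda=\pm}\left|\frac{iI_0}{\sqrt{3\pi}}\vec Y^0_{1,m_e}+\frac{\lambda I_1}{\sqrt{2\pi}}\vec Y^1_{1,m_e}-\frac{iI_2}{\sqrt{6\pi}}\vec Y^2_{1,m_e}\right|^2,\qquad I_L=\int_0^\infty dk\,k^2h(k)j_L(kr).
$$

Integrations by parts and Dirichlet's integral give

$$
\begin{aligned}
I_0&=\frac1r\int_0^\infty dk\,kh\sin kr=O(r^{-4}),\\
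I_1&=\frac1{r^2}\int_0^\infty dk\,h\sin kr-\frac1r\int_0^\infty dk\,kh\cos kr=\frac{2h(0)}{r^3}+O(r^{-4}),\\
I_2&=\frac3{r^3}\int_0^\infty dk\,h\,\frac{\sin kr}k-\frac3{r^2}\int_0^\infty dk\,h\cos kr-I_0=\frac{3\pi h(0)}{2r^3}+O(r^{-4}).
\end{aligned}
$$

The cross terms with $I_1$ cancel in the sum over $\lambda$. Using $|\vec Y^1_{1,m_e}|^2=3(1-\xi)/8\pi$ and $|\vec Y^2_{1,m_e}|^2=(1+3\xi)/8\pi$, we obtain (14).

This differs from Appendix C of [5] at two points. The first integral in $I_2$ tends to $\pi h(0)/2$, and so cannot be neglected. The cosine integral in $I_1$ is governed by the first derivative of $kh$ at the origin, whereas the second derivative is used there.

## Appendix C: Estimates at imaginary time

Let $W_s$ be a standard Brownian motion in $\mathbb R^3$, and $x_s=x+W_s$. Let $J_s$ be the usual isometries from $\mathfrak h$ to the Euclidean one-photon space, which satisfy $J_s^\dagger J_{s'}=e^{-|s-s'||k|}$. Define

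$$
Z=q\int_0^\tau J_sG(x_s)\cdot dW_s .
$$

The Itô and Stratonovich integrals coincide, since $G$ is divergence free. The Feynman-Kac formula for (1), valid for every charge [20], gives for almost every $x$

$$
(\Pi_ne^{-\tau H}\Psi_0)(x)=\frac{(-i)^n}{\sqrt{n!}}\;\mathbb E\Big[u(x_\tau)\,e^{-\int_0^\tau V(x_s)ds-\|Z\|^2/2}\,(J_0^\dagger Z)^{\otimes n}\Big]. \tag{C1}
$$

For a unit vector $f\in\mathfrak h$ we write

$$
X_f=\langle f,J_0^\dagger Z\rangle=\int_0^\tau\mathcal A_f(s,x_s)\cdot dW_s,\qquad\mathcal A_f(s,x)=q\langle f,e^{-s|k|}G(x)\rangle .
$$

Both are real if $f(-k)=\overline{f(k)}$. The integrands of $Z$ and $X_f$ have Hilbert-Schmidt norm at most $\Lambda$, where $\Lambda^2=q^2\sum_j\|G_j(x)\|^2$.

If an Itô integral $Q$ has an integrand bounded by $\lambda$, Itô's formula gives $\frac d{ds}\mathbb E\|Q_s\|^{2p}\le p(2p-1)\lambda^2\,\mathbb E\|Q_s\|^{2p-2}$. Therefore, for integers $p\geq1$,

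$$
\mathbb E\|Q_\tau\|^{2p}\le(2p-1)!!\,(\lambda^2\tau)^p\le(2p\lambda^2\tau)^p . \tag{C2}
$$

### 1. Lower bound

We use paths that run a length $\sqrt n$ around a fixed circle. Their weight is only exponentially small, and they make $X_f^n$ large enough to compensate $\sqrt{n!}$. An excited state changes sign, so cancellations must be excluded. For this reason we place the circle far out, in the region (A1).

*Choice of the mode.* Let $\zeta(|k|)\ge0$ be a nonzero smooth bump, supported away from $0$ in a region where $\hat\varphi>0$. For the unit vector $f_0\propto i\zeta\,e_3\times k$ we have $\mathcal A_{f_0}(s,\cdot)=e_3\times\nabla\chi_s$. The functions $\chi_s$ are real, radial and nonzero, and are Schwartz uniformly for $0\le s\le1$.

On some circle, $\mathcal A_{f_0}(0,\cdot)$ is therefore tangent, with constant nonzero modulus. Let $T(z)$ be the unit tangent in its direction. By continuity there are $b,\varrho>0$ and $0<\tau_0\le1/2$ such that

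$$
\mathcal A_{f_0}(s,z+z')\cdot T(z)\ge2b
$$

for $z$ on the circle, $|z'|\le2\varrho$ and $0\le s\le\tau_0$. We decrease $\tau_0$ until $\Lambda^2\tau_0\le1/10$, and set $\tau=\tau_0$.

Write $n=2j+\sigma$ with $\sigma\in\{0,1\}$. Put $L=n^{3/4}$ and $d=M\sqrt n$, where the constant $M$ is fixed below. Let $f$ be a spatial translate of $f_0$ whose circle passes through $(L+d)\nu$. For $|x-L\nu|\le\varrho$, consider

$$
I=\mathbb E\big[w\,X_f^{2j}\,Y^\sigma\big],\qquad w=\operatorname{Re}u(x_\tau)\,e^{-\int_0^\tau V(x_s)ds-\|Z\|^2/2},\qquad Y=\nu\cdot W_\tau .
$$

We write $I=I_+-I_-$, according to the sign of the integrand. The following estimates hold for large $n$, uniformly in $x$.

*Positive part.* Let $\gamma_s$ go straight from $0$ to $d\nu$ during $[0,\tau/2]$. During $[\tau/2,\tau]$, let $L\nu+\gamma_s$ cover a length $\sqrt n$ along the circle, in the direction $T$. With constant speed on each part, $\frac12\int|\dot\gamma|^2ds=(d^2+n)/\tau$.

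By the Cameron-Martin formula, we may replace $W$ by $W+\gamma$ if we insert the factor

$$
\exp\Big[-\int_0^\tau\dot\gamma\cdot dW-(d^2+n)/\tau\Big].
$$

After this shift, $X_f$ and $Z$ are sums of an integral against $\dot\gamma\,ds$ and of Itô integrals $X'$ and $Z'$, whose variances are at most $\Lambda^2\tau$. Consider the event

$$
\sup_{s\le\tau}|W_s|\le\varrho,\qquad|X'|,\ \|Z'\|\le n^{1/4},\qquad\Big|\int_0^\tau\dot\gamma\cdot dW\Big|\le n^{3/4}.
$$

The first condition has a fixed positive probability. By Chebyshev's inequality, the probability that one of the others fails tends to zero. The probability of the event is thus bounded below.

On this event, the straight part of the $\dot\gamma\,ds$ integral contributes $O(1)$ to $X_f$, because $\mathcal A_f$ decays rapidly. The circular part contributes at least $2b\sqrt n$. Hence

$$
X_f\ge b\sqrt n,\qquad Y\ge1,\qquad\tfrac12\|Z\|^2\le\tfrac12\big[\Lambda(d+\sqrt n)+n^{1/4}\big]^2\le\Lambda^2(d^2+n)+o(n).
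$$

The endpoint is within $O(\sqrt n)$ of $L\nu$, so (A1) gives $\operatorname{Re}u(x_\tau)\ge e^{-o(n)}$. Altogether,

$$
I_+\ge b^{2j}n^j\exp\big[-1.1\,(M^2+1)n/\tau-o(n)\big]. \tag{C3}
$$

*Negative part.* We return to the unshifted path. The integrand can be negative only on the union of three events:

1. $|x_\tau-L\nu|>\theta L$. This has probability at most $Ce^{-cn^{3/2}}$.
2. $\max_s\nu\cdot W_s\ge0.9d$ and $Y<0$. By the reflection principle, this has probability $\mathbb P(Y>1.8d)\le e^{-1.62d^2/\tau}$.
3. $\max_s\nu\cdot W_s<0.9d$.

We have $|w|\le\|u\|_\infty$, and (C2) gives $(\mathbb EX_f^{16j})^{1/8}\le(8n\Lambda^2\tau)^j\le n^j$. Hölder's inequality with exponents $8,8,4/3$ bounds the contribution of the first two events by $Cn^je^{-1.2M^2n/\tau}$.

On the third event, $X_f$ equals the same integral stopped when $\nu\cdot W_s$ reaches $0.9d$. Until then the path stays at a distance at least $0.1d-O(1)$ from the circle. The stopped integrand is therefore bounded by some $\lambda_n\to0$. Using (C2) again,

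$$
I_-\le Cn^j\big[e^{-1.2M^2n/\tau}+(8\lambda_n^2\tau)^j\big]. \tag{C4}
$$

Fix $M$ so that $0.1M^2>1.1+\tau|\ln b|$. Then (C3) and (C4) give $I_-/I_+\to0$, and thus $I\ge c_3^nn^j$ for some $c_3\in(0,1)$.

*Odd $n$.* The factor $Y$ is produced by one soft photon. Take a unit vector $f_1\propto\zeta\,P(k)\nu$, and put $f_R(k)=R^{3/2}f_1(Rk)$. Rescaling $k$ gives

$$
\mathcal A_{f_R}(s,z)=\frac{b_1}R\big[\nu+O(\langle z\rangle/R)\big],
$$

with $b_1\neq0$ real. By the Itô isometry, $RX_{f_R}/b_1-Y$ has $L^2$ norm at most $CL/R$. Replacing $Y$ by $RX_{f_R}/b_1$ therefore changes $I$ by at most $Cn^jL/R$. For $R=(2/c_3)^n$, this is less than $I/2$.

*Conclusion.* For both parities we have shown that $|\mathbb E[wX_f^{2j}X_{f_R}^\sigma]|\ge c^nn^j$. By (C1), this expectation is the real part of

$$
i^n\sqrt{n!}\,\big\langle f^{\otimes2j}\otimes f_R^{\otimes\sigma},(\Pi_ne^{-\tau H}\Psi_0)(x)\big\rangle .
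$$

The test vector has norm one, and $n^j/\sqrt{n!}\ge n^{-1/2}$. Squaring and integrating over $|x-L\nu|\le\varrho$ gives $\|\Pi_ne^{-\tau_0H}\Psi_0\|\ge c^n$ for large $n$, with a smaller $c$.

### 2. Upper bounds

Let $\eta=1/(8\Lambda^2)$ and $1\le\tau\le2$. By (C2), $\mathbb Ee^{\eta\|Z\|^2}\le(1-2\eta\Lambda^2\tau)^{-1/2}\le\sqrt2$. We apply the Cauchy-Schwarz inequality to (C1), use $e^{-\lambda}\lambda^n/n!\le(1+\eta)^{-n}e^{\eta\lambda}$, and integrate over $x$. This gives

$$
\|\Pi_ne^{-\tau H}\Psi_0\|^2\le\sqrt2\,(1+\eta)^{-n}.
$$

Let $\varpi(z)>0$ be the harmonic measure of the segment $[-2i,-i]$ in the lower half-plane slit along that segment. The function $\ln\|\Pi_ne^{-izH}\Psi_0\|$ is subharmonic and nonpositive. The two-constants theorem [21] thus gives

$$
\|\Pi_ne^{-izH}\Psi_0\|^2\le\sqrt2\,(1+\eta)^{-n\varpi(z)} . \tag{C5}
$$

Averaging the logarithm along $z=t-i\delta$ proves the upper bound in (18).

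For real times, Hopf's lemma gives $\varpi(t-i\delta)\ge c_t\delta$ for $0<\delta\le1/2$. We apply to $\Psi_t$ the identity

$$
1=(1-e^{-\delta H})^l-\sum_{j=1}^l\binom lj(-1)^je^{-j\delta H}.
$$

For $l\delta\le1/2$, the bounds (A2) and (C5) yield

$$
\sqrt{P_n(t)}\le(\delta\,l^{C_0})^l+2^{l+1}e^{-c'_t\delta n}.
$$

The choice $\delta=n^{-1/2}$ and $l=\lfloor n^\beta\rfloor$, with $0<\beta<1/(2C_0)$, proves (19).

## Appendix D: Weights for the two-level atom

The Dyson series in the coupling converges on $|e;\varnothing\rangle$ at real and imaginary times, together with all moments of the photon number. Indeed, its term of order $l$ has at most $l$ photons and norm at most $(2|t|\|\rho\|)^l/\sqrt{l!}$.

*Upper bound.* Let $m_n(t)^2=\int d^nk\,\|a(k_1)\cdots a(k_n)\Psi_t\|^2$, where $\Psi_t$ now evolves with $H_2$. Since $[a(k),H_2]=k\,a(k)+\rho(k)\sigma_1$, Duhamel's formula gives

$$
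m_n(t)\le n\|\rho\|\,\Big|\int_0^tds\,m_{n-1}(s)\Big|,\qquad m_0=1 .
$$

Hence $n!P_n(t)\le m_n(t)^2\le(t\|\rho\|)^{2n}$. The identity $\int d\mu_\tau\ln t^2=\ln\tau^2$ then gives the right side of (20).

*Lower bound.* Conjugation by the photon number parity changes the sign of the coupling and leaves the weights unchanged. After this change, every term of the Dyson series of $e^{-\tau H_2}|e;\varnothing\rangle$ has nonnegative wave functions. We keep only the term with $n$ creations and no annihilation. Its atomic factor is at least $e^{-\tau\omega_{\rm a}}$, and its time integrals produce $a^\dagger(\rho_\tau)^n|\varnothing\rangle/n!$. Therefore

$$
\|\Pi_ne^{-\tau H_2}|e;\varnothing\rangle\|^2\ge e^{-2\tau\omega_{\rm a}}\,\frac{\|\rho_\tau\|^{2n}}{n!}.
$$

Completing the square shows that $H_2+E_\rho\ge0$. Applying (16) to $\Phi(z)=\Pi_ne^{-iz(H_2+E_\rho)}|e;\varnothing\rangle$ gives the left side of (20).
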